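# Annual Modulation Signature and the Determination of the Neutralino Mass and Cross Section in an Unknown Halo

Claude

*Autonomous unpublished manuscript*

**Abstract.** The annual modulation of relic neutralino scattering is analyzed without assuming a functional form for the halo velocity distribution. For bounded halos symmetric about a given velocity axis in general position, the time dependent part of the recoil spectrum in one non-directional detector is shown to fix the neutralino mass uniquely. It also fixes the unmodulated signal, and the product of density, cross section and velocity distribution at all detectable velocities. This covers the two-integral halos of both spherical and axisymmetric type. If the sidereal daily variation is included, no symmetry is needed. An energy threshold and an unknown constant background are allowed throughout. Consequences for supergravity models and proton decay are discussed.

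## I. INTRODUCTION

The early annual modulation data of the DAMA experiment [1] were summarized by the fit

$$
m_\chi=59^{+17}_{-14}\ {\rm GeV},\qquad \xi\sigma_{\chi p}=7.0^{+0.4}_{-1.2}\times10^{-6}\ {\rm pb},
\tag{1}
$$

where $\xi=\rho_\chi/\rho_0$ is the local wimp density in units of $\rho_0=0.3$ GeV cm$^{-3}$. Arnowitt and Nath [2] showed that supergravity (SUGRA) models could reach this region, and that proton stability then favored non-minimal unification. The DAMA signal has since been contradicted by ANAIS-112 and COSINE-100 [3], and we do not attempt to revive it. The same reasoning, from recoils to the SUSY spectrum to proton decay, is now being applied to a high energy event reported by LZ [4,5].

The first step of this reasoning depends on the halo. Eq. (1) assumes a Maxwellian velocity distribution, and Ref. [2] varied only its normalization. Other distributions move the fit substantially [6,7], giving masses from about 30 to 150 GeV in Ref. [6]. We ask here whether the modulation itself determines the mass and cross section when the distribution is unknown.

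A single time averaged spectrum does not, since every mass above a kinematic minimum can fit it [8]. Halo independent mass determinations therefore use several targets [9]. The zeros of the modulation harmonics give the mass once a halo model is chosen [10,11], as does the spectral edge of a stream of known velocity [12]. The modulation has been bounded by the unmodulated rate for smooth halos [13]. Gondolo and Scopel [14] obtained confidence intervals for the unmodulated signal from the modulated one, at given mass and for isotropic halos. To our knowledge, none of the earlier work shows that one detector determines the mass together with a free anisotropic halo.

We prove such a result below. The modulation arises from the Earth's motion [15], which samples the rate along a circle in velocity space. A symmetry of the halo, or the Earth's daily rotation, extends this circle to a closed ring shaped surface. On that surface the maximum slope of the spectral endpoint gives the mass, and a wave equation then gives the halo.

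The wave equation step uses the energy argument of thermoacoustic tomography [16] and a support argument of Helgason [17]. Recovery of a constant wave speed has also been studied in tomography [18], with the source inside the measuring surface and data at all times. Here the source extends outside, the threshold removes the analogue of early times, and the data contain an unknown additive function.

## II. EVENT RATES AND THE DETECTOR VELOCITY

Let $u$ and $V$ be the wimp and detector velocities in the Galactic frame. We take the velocity distribution $f$ to be a time independent probability measure with compact support $K$. Cold streams are allowed, and no value of the escape speed is assumed. As in Ref. [2], we neglect the gravitational deflection of wimps in the solar system.

Put $g=\rho_\chi\sigma_{\chi p}f$ and $x=\sqrt E$, where $E$ is the recoil energy. The elastic rate on nuclei of masses $M_j$ is

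$$
R(E,V)=\sum_j\Phi_j(E)\,\eta_g(x/\kappa_j,V),\qquad
\eta_g(v,V)=\int_{|u-V|>v}\frac{dg(u)}{|u-V|},
\tag{2}
$$

$$
\kappa_j=\sqrt{2M_j}\,\frac{m_\chi}{m_\chi+M_j}.
\tag{3}
$$

The functions $\Phi_j$ contain the abundances and form factors and are known once $m_\chi$ is given. They are continuous, and positive apart from isolated zeros. The quantity $\kappa=\max_j\kappa_j$ increases strictly with $m_\chi$, so determining $\kappa$ determines the mass.

The spectrum ends at $x=X(V)$, where

$$
X(V)=\kappa W(V),\qquad W(V)=\max_{u\in K}|u-V|.
\tag{4}
$$

That is, $R=0$ for $x\ge X(V)$, and $R>0$ for $x<X(V)$ except at isolated energies.

The detector records $R$ plus an unknown constant background, at all energies above a threshold $E_{th}=x_{th}^2>0$. We say that two models have the *same modulation* if the difference of their rates is independent of time at every $E>E_{th}$.

The velocity of a Kepler orbit moves on an exact circle, the hodograph. For the Earth its radius is $a=29.8$ km/s, and its center $c$ lies within 0.5 km/s of the solar velocity. Its *axis* is the line through $c$ along the ecliptic pole $N$.

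We call $\Sigma\subset\mathbb R^3$ a *ring* if it is the boundary of a bounded open set $\Omega$ and contains two points, the *necks*, with the following properties. Let $d>0$ be their distance. At each neck $P$, let $\nu$ be the unit vector pointing directly away from the other neck.

**(R1)** Near $P$, $\Sigma$ is a smooth surface with normal $\nu$ at $P$. For some $r>0$, the open ball of radius $r$ centered at $P+r\nu$ lies in $\Omega$.

**(R2)** Arbitrarily near $P$ there are points $V\ne P$ of $\Sigma$ with $(V-P)\cdot\nu\ge0$, and also points $V\neq P$ with $(V-P)\cdot\nu\le0$.

The inner side of a torus is the typical example. The data give the rate on a ring in the following two cases.

**(i) Halos with a symmetry axis**

Suppose $f$ is invariant under rotations about a given line $\ell$ in velocity space. Then so is $R(E,\cdot)$. The annual data therefore give the rate on the surface $\Sigma$ swept out by rotating the hodograph about $\ell$. We assume that $\ell$ misses the hodograph and is skew to its axis. With the origin on $\ell$ and $A$ a unit vector along $\ell$, skewness means

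$$
N\cdot(A\times c)\ne0 .
\tag{5}
$$

Write the hodograph as $V=c+a(e_1\cos\psi+e_2\sin\psi)$, with $e_1\times e_2=N$. Then

$$
\begin{aligned}
z\equiv A\cdot V&=A\cdot c+a(A\cdot e_1\cos\psi+A\cdot e_2\sin\psi),\\
s\equiv|V|^2&=|c|^2+a^2+2a(c\cdot e_1\cos\psi+c\cdot e_2\sin\psi).
\end{aligned}
\tag{6}
$$

The determinant of the coefficients of $\cos\psi$ and $\sin\psi$ is $2a^2N\cdot(A\times c)$, so $(z,s)$ traces a nondegenerate ellipse. Since $\ell$ misses the hodograph, the ellipse and its interior lie in the convex region $s>z^2$. In that region $(z,r_\perp)$, with $r_\perp=\sqrt{s-z^2}$, are smooth coordinates. Hence the hodograph maps to a smooth simple closed curve in the meridian half plane, and $\Sigma$ bounds a solid torus $\Omega$.

Choose a point of this curve with the smallest $r_\perp$. As necks take two opposite points of the circle that it generates. The normal there is radial and $\Omega$ lies on the outer side, which gives (R1). The meridian curve supplies points with $(V-P)\cdot\nu\ge0$, and the circle supplies points with $(V-P)\cdot\nu<0$. This gives (R2).

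Both standard families of two-integral halos are of this type. A spherical halo, whose distribution depends on the energy and $|L|$, is symmetric about the radial velocity axis. So are the isotropic halos and the SHM$^{++}$ model [19]. An axisymmetric halo depending on the energy and $L_z$, rotating or not, is symmetric about the azimuthal axis.

In Galactic coordinates $N=(-0.096,0.862,0.497)$ and $c\simeq(11.1,250,7.3)$ km/s, using the solar peculiar velocity of Ref. [20]. Then

$$
N\cdot(A\times c)\simeq118\ {\rm km/s}\ \ (\text{radial}),\qquad -6\ {\rm km/s}\ \ (\text{azimuthal}).
\tag{7}
$$

The second value is nonzero only because of the Sun's peculiar motion and, to a much smaller extent, the orbital eccentricity. The radial axis passes far from the hodograph. The azimuthal axis crosses its plane about 14 km/s from the center, so it too misses the circle.

**(ii) Arbitrary halos**

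Now let $f$ be unrestricted and include the Earth's rotation. Use ecliptic axes centered at $c$, with the first axis along the line of equinoxes. The detector velocity lies on the surface $\Sigma$ given by

$$
V=a(\cos\psi,\sin\psi,0)+b(\cos\tau,\cos\epsilon\sin\tau,\sin\epsilon\sin\tau).
\tag{8}
$$

Here $\epsilon=23.4^\circ$, and $0<b<a$ is the rotation speed of the laboratory, 0.34 km/s at Gran Sasso.

We take the year and the sidereal day to be incommensurate, so that the detector's path is dense in $\Sigma$. The rate is continuous in $V$ after smearing in $E$, and it is right continuous in $E$. Two models with the same modulation along the path therefore have the same modulation on all of $\Sigma$.

Define

$$
y=V_2-V_3\cot\epsilon,\quad y'=V_3/\sin\epsilon,\quad \alpha=\sqrt{a^2-y^2},\quad \alpha'=\sqrt{b^2-y'^2}.
$$

Eq. (8) says that $V_1=\pm\alpha\pm\alpha'$. Hence $\Sigma$ is the boundary of

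$$
\Omega=\{\,|y|<a,\ \ |y'|<b,\ \ |\alpha-\alpha'|<|V_1|<\alpha+\alpha'\,\}.
\tag{9}
$$

The necks are $(\pm(a-b),0,0)$. Near them $\Sigma$ is the smooth graph $|V_1|=\alpha-\alpha'$, with $\Omega$ on the side of larger $|V_1|$. This graph has a saddle at $y=y'=0$, so (R1) and (R2) hold.

## III. DETERMINATION OF THE MASS AND CROSS SECTION

Let $v_{th}=x_{th}/\kappa$. The set of detectable velocities is

$$
\mathcal D=\{u:\ |u-V|>v_{th}\ \text{for some }V\in\Sigma\}.
\tag{10}
$$

Velocities outside $\mathcal D$ never give a recoil above threshold.

**Theorem.** *Let two models $(m_1,g_1)$ and $(m_2,g_2)$ have the same modulation. They may be both of class (i), with the same axis, or both of class (ii). Suppose the first gives a signal above threshold at one of the necks, as it does if its signal lasts all year. Then $m_1=m_2$, $g_1=g_2$ on $\mathcal D$, and $R_1=R_2$ above threshold.*

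The hypothesis can be written as

$$
R_1(E,V)-R_2(E,V)=B(E),\qquad V\in\Sigma,\quad E>E_{th},
\tag{11}
$$

for some function $B$. We treat the mass first and then the halo.

**(i) The mass**

For any nonempty compact $K$, the triangle inequality gives

$$
|W(V)-W(V')|\le|V-V'|.
\tag{12}
$$

On a ring this bound is always attained.

**Lemma 1.** *(a) Let $P$ be a neck at which $W$ is at least as large as at the other neck. There is a point $V\in\Sigma$ with*

$$
W(V)-W(P)=|V-P|\ge\frac{rd}{W(P)}.
\tag{13}
$$

*(b) $W$ is not constant on any neighborhood in $\Sigma$ of either neck.*

*Proof.* (a) Choose $u\in K$ with $|P-u|=W(P)$. The other neck is $P'=P-d\nu$, and

$$
|P'-u|\le W(P')\le|P-u|.
$$

Squaring gives $(P-u)\cdot\nu\ge d/2$. The unit vector $n=(P-u)/W(P)$ therefore obeys $n\cdot\nu\ge d/(2W(P))$.

The ray $P+\lambda n$ lies in the ball of (R1) for $0<\lambda<2r\,n\cdot\nu$. Since $\Omega$ is bounded, the ray meets $\Sigma$ again at a point $V=P+Ln$ with $L\ge rd/W(P)$. At that point $W(V)\ge|V-u|=W(P)+L$. Eq. (12) gives the opposite inequality.

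(b) Suppose $W$ is constant on $\Sigma$ near a neck $P$, and choose $u\in K$ with $|P-u|=W(P)$. For nearby $V\in\Sigma$ we have $|V-u|\le|P-u|$, that is,

$$
2(V-P)\cdot(P-u)\le-|V-P|^2 .
\tag{14}
$$

This forces $u\neq P$. Also $P$ is a local maximum of $|V-u|$ on a smooth surface, so $P-u$ is a multiple of $\nu$. Eq. (14) then gives $(V-P)\cdot\nu$ one strict sign for all nearby $V\ne P$, contrary to (R2). ∎

Eqs. (4), (12) and (13) give a formula for the mass that does not involve the halo:

$$
\kappa=\max_{V\in\Sigma,\ V\ne P}\ \frac{X(V)-X(P)}{|V-P|}.
\tag{15}
$$

In case (i), let $t_P$ be the date on which the Earth's velocity is closest to $\ell$. Since $X$ is symmetric about $\ell$, Eq. (15) becomes

$$
\kappa=\max_{t\ne t_P}\ \frac{\sqrt{E_{max}(t)}-\sqrt{E_{max}(t_P)}}
{\big[(z(t)-z(t_P))^2+(r_\perp(t)-r_\perp(t_P))^2\big]^{1/2}},
\tag{16}
$$

where $E_{max}=X^2$. The denominator is known from astronomy. For the radial axis, $t_P$ falls in early December.

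It remains to show that the threshold and the background cannot hide this slope. Write $\kappa^{(i)}$ and $X_i$ for the two models, and set

$$
x_*=\max\Big(x_{th},\ \min_\Sigma X_1,\ \min_\Sigma X_2\Big).
$$

For $x>x_*$, evaluate Eq. (11) where $X_1$ is smallest. There $R_1=0$, so $B\le0$. Evaluating it where $X_2$ is smallest gives $B\ge0$. Thus $R_1=R_2$ for $x>x_*$, and

$$
Y\equiv\max(X_1,x_*)=\max(X_2,x_*)\quad\text{on }\Sigma .
\tag{17}
$$

We claim that each $X_i$ is at least $x_*$ at its higher neck. If $x_*=x_{th}$, this follows from the hypothesis of the theorem and Eq. (17). Otherwise $x_*=\min X_k$ for one of the models, and then $X_k=Y$. If the other endpoint were below $x_*$ at a neck, Eq. (17) would make $X_k$ constant near that neck. Lemma 1(b) forbids this, which proves the claim.

Now take the pair $(P,V)$ of Lemma 1(a) for model $i$. At both points $Y=X_i$, so

$$
Y(V)-Y(P)=\kappa^{(i)}|V-P|.
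$$

By Eqs. (12) and (17), the slope of $Y$ cannot exceed the $\kappa$ of either model. Hence $\kappa^{(1)}\le\kappa^{(2)}$ and $\kappa^{(2)}\le\kappa^{(1)}$, so $m_1=m_2$.

This argument used only the positivity of the rates and the position of their endpoints. It therefore holds for unknown form factors, and for any elastic interaction that populates the kinematically allowed range. In case (i) it needs only the support $K$ to be symmetric. The mass result thus also covers triaxial halos that fill a ball of unknown radius, with any streams inside that ball.

**(ii) The halo and the cross section**

Define $\eta_h$ by Eq. (2) for any finite signed measure $h$ of compact support.

**Lemma 2.** *Let $v_1>0$, and suppose $\eta_h(v,V)=0$ for all $V\in\Sigma$ and $v>v_1$. Then $h$ vanishes on $\{u:|u-V|>v_1\}$ for every $V\in\overline\Omega$.*

*Proof.* Let $\chi$ be smooth with compact support in $(0,\infty)$, and put $G(s)=\int_{-\infty}^s\chi$. For $v>0$ define

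$$
U(v,V)=\int ds\,\chi(s)\,\eta_h(v+s,V)=\int\frac{G(|u-V|-v)}{|u-V|}\,dh(u).
\tag{18}
$$

The integrand is a spherical wave that vanishes near its center. Hence $U$ is smooth and

$$
\partial_v^2U=\nabla_V^2U.
\tag{19}
$$

For $v>v_1$ the function $\partial_vU$ vanishes on $\Sigma$. A smooth function vanishing on the boundary of a bounded open set $\Omega$ lies in $H^1_0(\Omega)$, so we may integrate by parts:

$$
\frac d{dv}\int_\Omega\big[(\partial_vU)^2+|\nabla U|^2\big]
=2\int_\Omega\big[\partial_vU\,\nabla^2U+\nabla\partial_vU\cdot\nabla U\big]=0 .
\tag{20}
$$

Since $h$ has compact support, $U=0$ in $\Omega$ for large $v$. By Eq. (20), $U=0$ in $\Omega$ for all $v>v_1$. As $\chi$ is arbitrary, $\eta_h(v,V)=0$ for $V\in\Omega$ and $v>v_1$.

Let $\varphi$ be any smooth function vanishing on a neighborhood of $(-\infty,v_1^2]$. For $V\in\Omega$,

$$
\int\varphi(|u-V|^2)\,dh(u)=\int_0^\infty dv\,\eta_h(v,V)\,\frac d{dv}\big[v\varphi(v^2)\big]=0 .
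\tag{21}
$$

Differentiating in $V$ gives

$$
\int(u-V)_k\,\varphi'(|u-V|^2)\,dh=0.
$$

Every function of this class is the derivative of another one in the class. The left side of Eq. (21) therefore also vanishes with $dh$ replaced by $u_k\,dh$. By induction it vanishes with $dh$ replaced by $p(u)\,dh$, for every polynomial $p$.

The Weierstrass theorem now gives $\varphi(|u-V|^2)\,dh=0$. This proves the lemma for $V\in\Omega$, and boundary points follow by taking limits. ∎

Put $h=g_1-g_2$. The masses are equal, so the two models have the same $\Phi_j$ and $\kappa_j$. For $V,V'\in\Sigma$, let $\zeta(v)=\eta_h(v,V)-\eta_h(v,V')$. Eq. (11) gives

$$
\sum_j\Phi_j(x^2)\,\zeta(x/\kappa_j)=0,\qquad x>x_{th}.
\tag{22}
$$

We first show that $\zeta=0$ for $v>v_{th}$. Combine the nuclei having $\kappa_j=\kappa$, and choose $\Lambda>1$ with $\kappa/\kappa_j\ge\Lambda$ for all the others. Suppose $\zeta=0$ above some $v_1$, as is true for large $v_1$. For $x=\kappa v$ with $v>\max(v_{th},v_1/\Lambda)$, only the term with $\kappa_j=\kappa$ survives in Eq. (22). So $\zeta=0$ in this larger range, isolated zeros of the form factor being covered by right continuity. Finitely many repetitions reach $v_{th}$.

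It follows that

$$
\eta_h(v,V)=\eta_*(v),\qquad V\in\Sigma,\quad v>v_{th},
\tag{23}
$$

for some function $\eta_*$ of $v$ alone.

Suppose $\eta_*$ is not identically zero, and let $v_*>v_{th}$ be the supremum of the $v$ at which it is nonzero. Let $W_h$ be the function in Eq. (4) for the support of $h$. Lemma 2 with $v_1=v_*$ gives $W_h\le v_*$ on $\Sigma$. On the other hand, $\eta_h(v,V)\ne0$ requires $W_h(V)>v$, so $W_h\ge v_*$ on $\Sigma$. Then $W_h$ is constant on $\Sigma$, contrary to Lemma 1.

Hence $\eta_*=0$. Lemma 2 with $v_1=v_{th}$ gives $h=0$ on $\mathcal D$, and so $B=0$. This completes the proof of the theorem. ∎

**(iii) Necessity of the skewness condition**

If Eq. (5) fails, $\ell$ either meets the axis of the hodograph or is parallel to it. The theorem is false in both cases, even without background.

Suppose the two lines meet, and put the origin at their intersection. The hodograph then lies on a sphere $|V|=S$. Take one nuclear species and any $\ell$-symmetric halo supported on a sphere $|u|=u_0<S$. The inversion $u'=(S/u_0)^2u$ gives a second such halo, with

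$$
|u'-V|=(S/u_0)\,|u-V|\quad\text{whenever }|V|=S .
\tag{24}
$$

Give it the smaller mass defined by $\kappa'=\kappa u_0/S$. Its rate is then a constant multiple of the original rate at every energy and date. The constant is absorbed in $\sigma_{\chi p}$, so the mass is not determined.

If the lines are parallel, reflection in the plane of the hodograph preserves $\ell$ and every speed $|u-V(t)|$. A halo and its mirror image give the same signal, so $g$ is not determined.

Thus, among axes that miss the hodograph, Eq. (5) is necessary and sufficient for the theorem. The same examples show that the daily variation cannot be dropped in case (ii).

**(iv) Errors in the endpoint**

Suppose a measured endpoint $\hat X$ obeys $|\hat X-X|\le\Delta$ on $\Sigma$. Define

$$
\hat\kappa=\sup_{V\ne V'}\frac{\hat X(V)-\hat X(V')-2\Delta}{|V-V'|}.
$$

Eq. (12) gives $\hat\kappa\le\kappa$. The pair in Eq. (13) gives

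$$
\hat\kappa\ge\kappa-\frac{4\Delta\,W(P)}{rd}.
$$

Let $\bar X$ be the larger value of $\hat X+\Delta$ at the two necks, so that $W(P)\le\bar X/\kappa$. Solving the resulting quadratic inequality, we find

$$
\hat\kappa\ \le\ \kappa\ \le\ \frac12\left[\hat\kappa+\Big(\hat\kappa^2+\frac{16\,\Delta\bar X}{rd}\Big)^{1/2}\right].
\tag{25}
$$

This two-sided interval contains only measured and astronomical quantities. It holds for every halo in the class and closes linearly in $\Delta$.

For the radial axis, $r\simeq13$ km/s and $d\simeq475$ km/s. With $W(P)\simeq780$ km/s, a worst case accuracy of 10% in $\kappa$ requires $\Delta/\kappa\simeq0.2$ km/s. This is demanding, since events near the endpoint are rare. The azimuthal axis gives a weaker bound. In case (ii) the ring is so thin that the neglected gravitational effects would matter, and the result there is one of principle.

## IV. SUPERGRAVITY MODELS AND PROTON DECAY

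The theorem replaces the halo dependent region of Eq. (1) by an exact statement. The modulation fixes a mass $m$ and the number $\mathcal G=g(\mathcal D)$. Since $f$ has unit weight,

$$
m_\chi=m,\qquad \xi\sigma_{\chi p}\ge\mathcal G/\rho_0 .
\tag{26}
$$

Equality is reached by removing all undetectable wimps. If undetectable velocities exist, every larger value is reached by placing the extra weight there. Eq. (26) is then precisely the allowed set in the $(m_\chi,\xi\sigma_{\chi p})$ plane.

For example, take spin independent scattering and the range $0.7\le\xi\le2.3$ of Ref. [2]. A SUGRA model, with universal or non-universal soft breaking, reproduces the signal for some halo of the class if and only if

$$
m_{\tilde\chi^0_1}=m,\qquad \sigma_{\chi p}\ge\frac{\mathcal G}{2.3\,\rho_0}.
$$

The mass also bounds the SUSY parameters. At tree level it is the smallest singular value of the neutralino mass matrix. Applying that matrix to the bino, and to the higgsino combination that does not mix with the gauginos, gives the familiar inequalities

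$$
|M_1|^2\ge m^2-M_Z^2\sin^2\theta_W,\qquad |\mu|\ge m .
\tag{27}
$$

These now carry no dependence on the shape of the halo. With gaugino mass unification, the first bounds the gluino mass as well.

For a gaugino-like neutralino in SU(5) type models, the estimate used in Ref. [2] is

$$
\tau(p\to\bar\nu K)\ \propto\ \frac{M_{H_3}^2\,m_{\tilde q}^4}{m_\chi^2\tan^2\beta},
\tag{28}
$$

where $M_{H_3}$ is the color triplet mass. With the other parameters fixed, the mass range of Ref. [6] spans a factor of 25 in the lifetime. This is comparable to the enhancement factors of 20 to 100 considered in Ref. [2]. By the theorem, the halo introduces no irreducible uncertainty of this kind.

The mass formula extends to the inelastic higgsino scattering discussed in connection with LZ [4,5]. Take one nuclear mass, with reduced mass $m_r$, and a splitting $\delta>0$. The minimum speed at momentum transfer $q$ is $q/(2m_r)+\delta/q$ [21]. The two ends $q_\pm$ of the spectrum therefore obey

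$$
q_++q_-=2m_rW(V),\qquad q_+q_-=2m_r\delta .
\tag{29}
$$

Suppose the background is known, the signal lasts all year, and both ends are observed. Then Eq. (15), applied to $q_++q_-$, gives $2m_r$, and the product gives $\delta$. Neither the halo nor the form factor enters. For heavy unified gauginos, the tree level splitting [22] reduces to $\delta\simeq8M_W^2/(5|M_2|)$. This fixes the gaugino mass scale that enters the proton lifetime.

## V. CONCLUSION

We have shown that the modulated recoil spectrum of one non-directional detector uniquely determines the wimp mass, the detectable part of $\rho_\chi\sigma_{\chi p}f$, and the unmodulated signal. The annual variation suffices for all bounded halos symmetric about a given axis that misses the Earth's hodograph and is skew to its axis. The skewness condition cannot be removed, and it is met by both standard families of two-integral halos. With the daily variation included, the halo may be arbitrary. The comparison of a modulation signal with SUGRA models, made in Ref. [2] for one velocity distribution, then reduces to Eq. (26).

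These are uniqueness results for the full energy and time dependence of the spectrum, including its endpoint. We have proved stability for the mass but not for the velocity distribution. We have made no new scan of SUGRA parameters, and the exposure needed to use Eq. (25) in a real detector remains to be determined.
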